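\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Lring}{\mathcal L_{\mathrm{ring}}}

\title{Growing wild spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a henselian valued field of residue characteristic $p$ a definable family of convex sets of values, its wild spine. We determine exactly which families occur in perfect fields of characteristic $p$ with algebraically closed residue field: every family subject to two evident constraints does. As an application, we construct for every $p$ a perfect henselian field $k$ such that a single parameter-free formula defines all henselian valuations with residue field $k$. This answers a question of Boissonneau, De Mase, Jahnke and Touchard. We also show that for perfect residue fields, unlike in characteristic $0$, forcing definability and forcing $\emptyset$-definability are different properties.
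\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{A note on former results}

Several ingredients of this paper come from earlier work. Kuhlmann and Rzepka \cite{KR23} associate a convex subgroup with an independent defect extension, and Ketelsen, Ramello and Szewczyk \cite{KRS} use such subgroups to define henselian valuations. The sets $\Delta(d)$ below are a variant of this idea, in which Artin--Schreier equations are twisted by a Kummer character. The use of complements to the ramification group goes back to Kuhlmann, Pank and Roquette \cite{KPR86}. The formula in Lemma~\ref{lem:u} is of the kind used by Ax \cite{Ax65} and Hong \cite{Hon14}. Finally, it is classical in models of arithmetic and set theory that a definable map from a bounded set to a cofinal one prevents elementary end extensions.

That perfect henselian fields need more invariants than residue field and value group is also known. Jahnke and Kartas \cite{JK} prove Ax--Kochen/Ershov principles relative to a truncated valuation ring $\Oc/(\varpi)$, provided $\Oc[\varpi^{-1}]$ is algebraically maximal; see \cite{JvdS} for an extension to imperfect fields. The fields in Theorem~\ref{thm:main} have defect at arbitrarily coarse levels, and so lie outside this setting.

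As far as we know, the realization theorem (Theorem~\ref{thm:real}) and its applications are new.

\section{Introduction}

Krapp, Kuhlmann and Link \cite{KKL} ask for which fields $k$ every henselian valuation with residue field $k$ is definable in the language of rings, with or without parameters. Boissonneau, De Mase, Jahnke and Touchard \cite{BDJT} study this question through the following conditions.
\begin{enumerate}
\item[(A)] $k\preccurlyeq k((H))$ for some non-trivial ordered abelian group $H$.
\item[(B)] Some henselian valuation with residue field $k$ is not definable.
\item[(C)] Some henselian valuation with residue field $k$ is not $\emptyset$-definable.
\item[(D)] The henselian valuations with residue field elementarily equivalent to $k$ are not uniformly $\emptyset$-definable.
\item[(E)] $k$ is $t$-henselian, that is, elementarily equivalent to a field with a non-trivial henselian valuation.
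\end{enumerate}
They prove that all five are equivalent in characteristic $0$ \cite[Proposition 5.1, Theorem 5.5]{BDJT}. For perfect $k$ of characteristic $p$, they show that each condition implies the next and that (E) does not imply (A). They leave open whether (B)--(E) are still equivalent \cite[Remark 5.6]{BDJT}. The expanded version \cite{BDJT2} answers the question of \cite{KKL} for value groups, and for residue fields of characteristic $0$.

The proof in characteristic $0$ passes from fields to value groups by the Ax--Kochen/Ershov principle, and from value groups to their spines by the work of Schmitt \cite{Sch82} and Cluckers--Halupczok \cite{CH11}. Spines are just coloured orders. This is why convex hulls are elementary \cite{DL89}, and why one can always add new infinite elements.

We show that in characteristic $p$ the field can impose arbitrary structure on these spines. Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. For $d$ in a valued field $K$, we define a set of values $\Delta(d)$ which measures how far beyond the range of Hensel's lemma the Artin--Schreier equations twisted by $\sqrt[\ell]{d}$ remain soluble. For $g\in\Gamma\setminus\ell\Gamma$, let $\Gamma_g$ be the largest convex subgroup of $\Gamma$ disjoint from $g+\ell\Gamma$. These subgroups form the $\ell$-spine $\mathcal S_\ell$ of \cite{CH11}.

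\begin{theorem}[Cf.~Theorem \ref{thm:real}]
Let $\Gamma$ be a $p$-divisible ordered abelian group, $\kappa$ an algebraically closed field of characteristic $p$, and $\lambda$ a map from $\Gamma\setminus\ell\Gamma$ to the convex subgroups of $\Gamma$. The following are equivalent:
\begin{enumerate}
\item there is a perfect henselian valued field $(K,u)$ of characteristic $p$, with value group $\Gamma$ and residue field $\kappa$, in which $\Delta(d)=\lambda(ud)$ whenever $ud\notin\ell\Gamma$,
\item $\lambda(g)$ contains $\Gamma_g$ and depends only on $\pm g+\ell\Gamma$.
\end{enumerate}
\end{theorem}

In particular, any graph can be made definable on the spine (Proposition~\ref{prop:graph}). We can also make a bounded set of values map definably onto a cofinal family of proper convex subgroups. This remains visible in every henselian field having the given field as residue field, and leads to a negative answer to the question of \cite{BDJT}.

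\begin{theorem}[Cf.~Theorem \ref{thm:main}]
For every prime $p$ there are countable perfect fields $k_1,k_2,k_3$ of characteristic $p$, each with a non-trivial henselian valuation, such that
\begin{enumerate}
\item $k_1$ satisfies \textup{(E)} but not \textup{(D)},
\item $k_2$ satisfies \textup{(C)} but not \textup{(B)},
\item $k_3$ satisfies \textup{(B)} but not \textup{(A)}.
\end{enumerate}
\end{theorem}

Thus the two classes of residue fields asked about in \cite{KKL}, which coincide in characteristic $0$, differ already for perfect fields. Moreover, membership in either class cannot be read off from the residue field and value group of a henselian valuation on $k$ (Remark~\ref{rem:ake}). We do not obtain a positive description of these classes in characteristic $p$, and we do not decide whether (D) implies (C).

\smallskip
The paper is organized as follows. In Section~\ref{sec:spines}, we define wild spines and compare those of a henselian field and its residue field. In Section~\ref{sec:real}, we prove the realization theorem by means of coprime actions on ramification groups. In Section~\ref{sec:exh}, we use it to build spines carrying graphs and cofinal maps. Section~\ref{sec:def} contains the application to definability.

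\section{Wild spines}\label{sec:spines}

We write $uK$, $Ku$ and $\Oc_u$ for the value group, residue field and valuation ring of $(K,u)$. If $v$ is a valuation on $K$ and $u$ is a valuation on $k=Kv$, we denote the composite valuation on $K$ by $u$ as well. Then $uk$ is the convex subgroup of $uK$ corresponding to $v$. The composite is henselian if and only if both parts are.

Fix a prime $p$, and put
\[
(q,\ell)=\begin{cases}(p,2)&\text{if $p$ is odd,}\\(4,3)&\text{if $p=2$,}\end{cases}
\qquad m=\frac{q-1}{\ell}.
\]
So $\F_q$ contains the group $\mu_\ell$ of $\ell$-th roots of unity, and the non-zero multiples of a non-zero element $g$ of an $\F_\ell$-vector space are $\pm g$.

\begin{definition}
An element $e\in K^\times$ is \emph{soluble} if the polynomial
\[f_e(Y)=e^mY^q-Y-1\]
has a root in $K$. For a valuation $u$ on $K$ and $d\in K^\times$, let
\[
\Delta_K(d)=\{\gamma\in uK\mid \text{every $e\in dK^{\times\ell}$ with $ue\geqslant-|\gamma|$ is soluble}\}.
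\]
The \emph{wild spine} of $(K,u)$ is the family of the sets $\Delta(d)=\Delta_K(d)$ for $d\notin K^{\times\ell}$.
\end{definition}

The sets $\Delta(d)$ are symmetric, convex and uniformly definable in $(K,u)$, and depend only on $dK^{\times\ell}$. If $u$ is henselian and $ue>0$, then $e$ is soluble, since $f_e$ reduces to $-Y-1$.

\begin{lemma}\label{lem:nec}
Let $(K,u)$ be a perfect henselian valued field of characteristic $p$ with algebraically closed residue field and value group $\Gamma$. Let $d\in K^\times$ with $g=ud\notin\ell\Gamma$. Then $\Delta(d)$ is a convex subgroup containing $\Gamma_g$, and it depends only on $\pm g+\ell\Gamma$.
\end{lemma}

\begin{proof}
Units are $\ell$-th powers, so $u$ induces an isomorphism $K^\times/K^{\times\ell}\cong\Gamma/\ell\Gamma$. No $e\in dK^{\times\ell}$ has value in $\Gamma_g$. So if $\gamma\in\Gamma_g$ and $ue\geqslant-|\gamma|$, then $ue>0$ and $e$ is soluble. Hence $\Gamma_g\subseteq\Delta(d)$.

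The Frobenius is an automorphism of $K$. It preserves solubility and multiplies values by $p$, so $\Delta(d^p)=p\Delta(d)$. As $d^q\in dK^{\times\ell}$, we get $q\Delta(d)=\Delta(d)$. Being non-empty, symmetric and convex, $\Delta(d)$ is therefore a convex subgroup.

It remains to see that $\Delta(d^{-1})=\Delta(d)$. This is trivial for $\ell=2$. For $p=2$ and $\ell=3$, we have $\Delta(d^{-1})=\Delta(d^2)=2\Delta(d)=\Delta(d)$, since $\Gamma$ is $2$-divisible.
\end{proof}

In the next lemma, $K$ need not be perfect and may have characteristic $0$.

\begin{lemma}\label{lem:abs}
Let $(K,v)$ be henselian with residue field $k$ of characteristic $p$, and let $u$ be a valuation on $k$. For every $d\in\Oc_v^\times$, with residue $\bar d$, we have
\[\Delta_K(d)\cap uk=\Delta_k(\bar d).\]
\end{lemma}

\begin{proof}
Let $\gamma\in uk$ and let $e\in dK^{\times\ell}$ with $ue\geqslant-|\gamma|$. Then $e\in\Oc_v$. If $ve>0$, then $e$ is soluble. If $ve=0$, then $\bar e\in\bar dk^{\times\ell}$ and $u\bar e=ue$. Every element of $\bar dk^{\times\ell}$ of value at least $-|\gamma|$ arises in this way. When $ve=0$, all roots of $f_e$ in $K$ lie in $\Oc_v$, and the reduction $f_{\bar e}$ has derivative $-1$. By Hensel's lemma, $e$ is soluble in $K$ if and only if $\bar e$ is soluble in $k$.
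\end{proof}

We now single out fields in which the wild spine is visible in the language of rings.

\begin{definition}
Let $\Kc$ be the class of henselian valued fields $(K,u)$ such that $Ku$ is algebraically closed of characteristic $p$, the group $uK$ is non-trivial, and no non-trivial convex subgroup of $uK$ is $\ell$-divisible.
\end{definition}

The last condition says that for every $\gamma>0$ there is $g\notin\ell\,uK$ with $0<g<\ell\gamma$. Indeed, an element of the convex subgroup generated by $\gamma$ can be moved into $[0,\ell\gamma)$ by adding a multiple of $\ell\gamma$. So $\Kc$ is an elementary class.

\begin{lemma}\label{lem:u}
For every $(K,u)\in\Kc$, we have
\[
\Oc_u=\{y\in K\mid \forall x\in K^\times\setminus K^{\times\ell}\ (1+x\in K^{\times\ell}\rightarrow 1+xy^\ell\in K^{\times\ell})\}.
\]
\end{lemma}

\begin{proof}
An element $x\in K^\times$ is not an $\ell$-th power if and only if $ux\notin\ell\,uK$. For such $x$, we have $1+x\in K^{\times\ell}$ if and only if $ux>0$. So $\Oc_u$ is contained in the right-hand side. If $uy<0$, any $x$ with $ux\notin\ell\,uK$ and $0<ux<-\ell\,uy$ shows that $y$ is not in the right-hand side.
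\end{proof}

We may thus write $K\in\Kc$ for a pure field $K$. This is a property of the $\Lring$-theory of $K$, and first-order statements about $u$ and $\Delta$ translate uniformly into $\Lring$. If $(K,v)$ is henselian and $Kv\in\Kc$, then $K\in\Kc$, witnessed by the composite valuation. Conversely, if $K\in\Kc$ and $v$ is a proper coarsening of $u$, then $Kv\in\Kc$.

\section{Realizing wild spines}\label{sec:real}

We begin with the group theory.

\begin{fact}[Schur--Zassenhaus, {\cite[Theorem 2.3.15]{RZ10}}]\label{fact:SZ}
Let $N$ be a closed normal pro-$p$ subgroup of a profinite group $G$, with $G/N$ of order prime to $p$. Then $N$ has a closed complement in $G$, and any two are conjugate.
\end{fact}

The following consequence is standard for finite groups.

\begin{lemma}\label{lem:coprime}
Let $N$ be a closed normal pro-$p$ subgroup of a profinite group $G$, and let $B\leqslant G$ be a closed subgroup of order prime to $p$. Let $c\colon N\to\F_q$ be a continuous homomorphism which is invariant under conjugation by $B$. Then the centralizer of $B$ in $N$ has the same image under $c$ as $N$.
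\end{lemma}

\begin{proof}
Let $N_0=\ker c$ and $\sigma\in N$. For $b\in B$, the element $\sigma b\sigma^{-1}b^{-1}$ lies in $N_0$. So $B$ and $\sigma B\sigma^{-1}$ are both complements to $N_0$ in $N_0B$. By Fact~\ref{fact:SZ}, there is $\tau\in N_0$ such that $\tau\sigma$ normalizes $B$. The commutators of $\tau\sigma$ with elements of $B$ lie in $N\cap B=1$. Hence $\tau\sigma$ centralizes $B$, and $c(\tau\sigma)=c(\sigma)$.
\end{proof}

\begin{fact}[{\cite[Sections 5.2 and 5.3]{EP05}}]\label{fact:ram}
Let $(F,w)$ be henselian of residue characteristic $p$, with absolute Galois group $G$. The inertia group $I_w$ is closed and normal in $G$. It has a unique Sylow pro-$p$ subgroup $P_w$, the ramification group, and $I_w/P_w$ is abelian. If $F^r$ is the fixed field of $P_w$ in $F^{\mathrm{sep}}$, then $wF^r/wF$ has no $p$-torsion. If $Fw$ is separably closed, then $I_w=G$.
\end{fact}

For the rest of this section, fix a $p$-divisible ordered abelian group $\Gamma$ and an algebraically closed field $\kappa$ of characteristic $p$. Let $(F,u)$ be the henselization of $\kappa(t^\gamma\mid\gamma\in\Gamma)$ with its $t$-adic valuation. This is a perfect field. Let $G$ be its absolute Galois group and $P=P_u$. Then $P$ is a normal Sylow pro-$p$ subgroup of $G$, and $G/P$ is abelian. For every coarsening $w$ of $u$, the group $P_w=P\cap I_w$ is normal in $G$.

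\begin{lemma}\label{lem:ramified}
Let $H\subseteq\Gamma$ be a convex subgroup with corresponding coarsening $w$, and let $\beta\in\Gamma$ with $\beta>H$. If $\varepsilon^\ell=t^{-\beta}$ and $z^q-z=\varepsilon$, then $P_w$ does not fix $z$.
\end{lemma}

\begin{proof}
As $\Gamma/H$ is torsion-free, there is a homomorphism $\varphi\colon\Gamma\to\Q$ vanishing on $H$ with $\varphi(\beta)=1$. Let $\Gamma_1=\varphi^{-1}(\Z_{(p)})$, and let $F_1\subseteq F$ be the henselization of $\kappa(t^\gamma\mid\gamma\in\Gamma_1)$. Since $\Gamma/\Gamma_1$ is a $p$-group, $F$ is purely inseparable over $F_1$. So we may compute $G$ and $P_w$ over $F_1$.

The element $z$ is separable over $F_1$. As $w\varepsilon<0$, we have $\ell q\cdot wz=-\beta+H$. Applying $\varphi$, we see that the order of $wz$ modulo $wF_1=\Gamma_1/H$ is divisible by $q$. By Fact~\ref{fact:ram}, $z$ does not lie in the fixed field of $P_w$.
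\end{proof}

\begin{theorem}\label{thm:real}
Let $\lambda$ be a map from $\Gamma\setminus\ell\Gamma$ to the convex subgroups of $\Gamma$. The following are equivalent:
\begin{enumerate}
\item there is a perfect henselian valued field $(K,u)$ of characteristic $p$, with value group $\Gamma$ and residue field $\kappa$, in which $\Delta(d)=\lambda(ud)$ whenever $ud\notin\ell\Gamma$,
\item for all $g\in\Gamma\setminus\ell\Gamma$, the group $\lambda(g)$ contains $\Gamma_g$ and depends only on $\pm g+\ell\Gamma$.
\end{enumerate}
In this case, $K$ can be chosen algebraic over $F$, hence countable if $\kappa$ and $\Gamma$ are.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{lem:nec}. Assume (2), and let $A$ be a complement to $P$ in $G$. It is abelian, of order prime to $p$.

For $g\in\Gamma\setminus\ell\Gamma$, let $\chi_g\colon G\to\mu_\ell$ be the Kummer character of $t^g$. It is trivial on $P$. Let $A_g=A\cap\ker\chi_g$. By Kummer theory, $\chi_g$ is non-trivial on $A_{g'}$ unless $g'\in\pm g+\ell\Gamma$. Let $w_g$ be the coarsening of $u$ corresponding to $\lambda(g)$, and put
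\[
Q_g=\text{the centralizer of $A_g$ in $P_{w_g}$}.
\]
Like $A_g$ and $w_g$, this group depends only on $\pm g+\ell\Gamma$. Since $A$ is abelian and $P_{w_g}$ is normal, $A$ normalizes $Q_g$. Let $Q\leqslant P$ be the closed subgroup generated by all the $Q_g$, and let $K$ be the fixed field of $QA$.

The field $K$ is perfect and henselian. Every finite subextension of $K/F$ has $p$-power degree, because $QA$ contains $A$. As $\Gamma$ is $p$-divisible and $\kappa$ is algebraically closed, $K/F$ is immediate. By Lemma~\ref{lem:nec}, it suffices to prove that $\Delta(t^g)=\lambda(g)$ for each $g\in\Gamma\setminus\ell\Gamma$.

Fix $g$, and let $e\in t^gK^{\times\ell}$. Choose $\varepsilon$ and $z$ with $\varepsilon^\ell=e$ and $z^q-z=\varepsilon$. Every $\sigma\in QA$ satisfies $\sigma\varepsilon=\chi_g(\sigma)\varepsilon$. Since
\[
f_e(Z/\varepsilon)=(Z^q-Z-\varepsilon)/\varepsilon,
\]
the roots of $f_e$ form the affine line $z/\varepsilon+\varepsilon^{-1}\F_q$ over $\F_q$. An element $\sigma\in QA$ acts on this line by an affine map with linear part $\chi_g(\sigma)^{-1}$. In particular, $\sigma\in Q$ acts as the translation by $c(\sigma)/\varepsilon$, where $c(\sigma)=\sigma z-z\in\F_q$. The map $c\colon Q\to\F_q$ is a continuous homomorphism, and
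\begin{equation}\label{eq:twist}
c(\alpha\sigma\alpha^{-1})=\chi_g(\alpha)^{-1}c(\sigma)\qquad\text{for }\alpha\in A,\ \sigma\in Q.
\end{equation}

\begin{claim}\label{cl:sol}
The element $e$ is soluble in $K$ if and only if $Q_g$ fixes $z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sol}]
If $f_e$ has a root in $K$, then the translations induced by $Q$ have a fixed point, so $c=0$.

Conversely, assume that $c$ vanishes on $Q_g$. Given $g'\notin\pm g+\ell\Gamma$, choose $\alpha\in A_{g'}$ with $\chi_g(\alpha)\neq1$. This $\alpha$ commutes with $Q_{g'}$, so $c$ vanishes on $Q_{g'}$ by \eqref{eq:twist}. Hence $c=0$, and $Q$ fixes every root of $f_e$. An orbit of $A$ on the line of roots has size prime to $p$. Its barycentre is a root fixed by $A$, and thus lies in $K$.
\end{proof}

\begin{claim}\label{cl:sub}
$\lambda(g)\subseteq\Delta(t^g)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sub}]
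Assume $ue\geqslant-|\gamma|$ for some $\gamma\in\lambda(g)$. Then $w_g(\varepsilon)\geqslant0$, so $w_g(z)\geqslant0$. Every $\sigma\in Q_g$ lies in $I_{w_g}$, so $w_g(\sigma z-z)>0$. As $\sigma z-z\in\F_q$, we get $\sigma z=z$. By Claim~\ref{cl:sol}, $e$ is soluble.
\end{proof}

\begin{claim}\label{cl:sup}
$\Delta(t^g)\subseteq\lambda(g)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sup}]
Let $\gamma>\lambda(g)$, and let $C$ be the convex subgroup generated by $\gamma$. Then $C$ properly contains $\Gamma_g$, so it meets $-g+\ell\Gamma$. Adding a multiple of $\ell\gamma$, we find $\beta\in C\cap(-g+\ell\Gamma)$ with $\beta>\gamma$.

Take $e=t^{-\beta}$, which lies in $t^gF^{\times\ell}$. The group $\ker\chi_g$ fixes $\varepsilon$ and acts on $z+\F_q$ by translations. So $\sigma\mapsto\sigma z-z$ is a homomorphism $P_{w_g}\to\F_q$ which is invariant under conjugation by $A_g$. It is non-zero by Lemma~\ref{lem:ramified}. By Lemma~\ref{lem:coprime}, it is non-zero on $Q_g$. Claim~\ref{cl:sol} now shows that $e$ is not soluble, so $\beta\notin\Delta(t^g)$. Since $\Delta(t^g)$ is a convex subgroup and $\beta\in C$, we conclude that $\gamma\notin\Delta(t^g)$.
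\end{proof}

Claims \ref{cl:sub} and \ref{cl:sup} prove the theorem.
\end{proof}

\section{Graphs and cofinal maps on spines}\label{sec:exh}

We order a direct sum $\bigoplus_{i\in I}A_i$ of ordered groups by the sign of the non-zero component of \emph{largest} index. In all our examples, $\kappa=\F_p^{\mathrm{alg}}$.

\begin{proposition}\label{prop:graph}
Let $(I,<)$ be a non-empty linear order. There is an ordered abelian group $\Gamma$, with $\ell$-spine $I$, with the following property. For every graph $E$ on $I$, there is a perfect field $K\in\Kc$ of characteristic $p$, with $uK=\Gamma$ and $Ku=\F_p^{\mathrm{alg}}$, in which $E$ is $\emptyset$-definable on the spine. The defining formula does not depend on $I$ or $E$.
\end{proposition}

\begin{proof}
Let $\Gamma'=\bigoplus_{i\in I}\Z[1/p]\,g_i$, and obtain $\Gamma$ by adding one further summand $\Q$ on top. The $\ell$-spine consists of the groups $\Gamma_{g_i}=\bigoplus_{j<i}\Z[1/p]\,g_j$, all properly contained in $\Gamma'$. Apply Theorem~\ref{thm:real} to
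\[
\lambda(g)=\begin{cases}
\Gamma&\text{if }g\in\pm g_i+\ell\Gamma\text{ for some }i,\\
\Gamma'&\text{if }g\in\pm g_i\pm g_j+\ell\Gamma\text{ for some edge }\{i,j\},\\
\Gamma_g&\text{otherwise.}
\end{cases}
\]
Distinct $i,j\in I$ are adjacent if and only if there are $d,d'\notin K^{\times\ell}$ with $\Delta(d)=\Delta(d')=\Gamma$, such that $\Gamma_{ud}=\Gamma_{g_i}$, $\Gamma_{ud'}=\Gamma_{g_j}$ and $\Delta(dd')\neq\Gamma_{u(dd')}$. The groups $\Gamma_g$ are uniformly definable \cite{CH11}, so this is first-order.
\end{proof}

Taking $I=\omega$, we obtain $2^{\aleph_0}$ theories of perfect henselian fields with residue field $\F_p^{\mathrm{alg}}$ and one and the same countable value group. By contrast, tame fields of characteristic $p$ with given residue field and value group are all elementarily equivalent \cite[Theorem 7.1]{Kuh16}.

We turn to the configuration which prevents augmentability.

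\begin{definition}
Let $K\in\Kc$ and let $\tau\in uK$ be positive. Put
\[
D_K(\tau)=\{d\in K^\times\mid 0<ud\leqslant\tau,\ ud\notin\ell\,uK\},\qquad
W_K(\tau)=\bigcup_{d\in D_K(\tau)}\Delta_K(d).
\]
We say that $\tau$ \emph{exhausts} $K$ if $W_K(\tau)=uK$ and $\Delta_K(d)\neq uK$ for all $d\in D_K(\tau)$.
\end{definition}

\begin{lemma}\label{lem:exh}
Let $(K,v)$ be henselian with $k=Kv\in\Kc$, and let $\tau\in uk$ be positive. Then $\tau$ exhausts $k$ if and only if $W_K(\tau)=uk$ and $\Delta_K(d)\neq uk$ for all $d\in D_K(\tau)$.
\end{lemma}

\begin{proof}
The subgroup $uk$ is convex, hence pure, in $uK$. So the elements of $D_K(\tau)$ are $v$-units, and their residues are exactly the elements of $D_k(\tau)$. By Lemma~\ref{lem:abs}, $\Delta_K(d)\cap uk=\Delta_k(\bar d)$ for each of them. It suffices to check that either of the two conditions implies $\Delta_K(d)\subseteq uk$, for then $\Delta_K(d)=\Delta_k(\bar d)$ and the equivalence is clear.

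For the second condition this is immediate. Under the first, $\Delta_K(d)$ is a symmetric convex set which does not contain $uk$, and so it is contained in $uk$.
\end{proof}

\begin{proposition}\label{prop:blocks}
There are a countable perfect field $L\in\Kc$ of characteristic $p$ and convex subgroups $0=B_{-1}\subsetneq B_0\subsetneq B_1\subsetneq\cdots$ with union $uL$, such that for all $n\geqslant0$ and all positive $\tau\in B_n\setminus B_{n-1}$,
\[
W_L(\tau)=B_n\qquad\text{and}\qquad\Delta_L(d)\neq B_n\ \text{ for all }d\in D_L(\tau).
\]
\end{proposition}

\begin{proof}
Let $R=\Z[1/p][\pi]\subseteq\mathbb R$, viewed as an ordered group. It is countable, archimedean and $p$-divisible, and $R/\ell R$ is infinite. Every coset of $\ell R$ is dense in $\mathbb R$.

Order $\omega\times\omega$ lexicographically and let $\Gamma=\bigoplus_{(n,j)}A_{n,j}$, where $A_{n,0}=R$ and $A_{n,j}=\Q$ for $j>0$. Let $C_{n,j}$ be the sum of the components of index at most $(n,j)$, and let $B_n=\bigcup_jC_{n,j}$.

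For $g\notin\ell\Gamma$, let $n(g)$ be the largest $n$ such that the $(n,0)$-component of $g$ is not in $\ell R$. Then $\Gamma_g=B_{n(g)-1}$. Enumerate the countably many sets $\pm g+\ell\Gamma$ without repetition, and let $j(g)\in\omega$ be the number of the one containing $g$. Let $L$ be given by Theorem~\ref{thm:real} for
\[\lambda(g)=C_{n(g),\,j(g)}.\]
Every non-trivial convex subgroup of $\Gamma$ contains $A_{0,0}$, so $L\in\Kc$.

Let $\tau\in B_n\setminus B_{n-1}$ be positive. If $d\in D_L(\tau)$, then $n(ud)\leqslant n$, so $\Delta(d)\subsetneq B_n$. On the other hand, by density, each of the infinitely many non-zero classes in $A_{n,0}/\ell A_{n,0}$ has a representative in $(0,\tau]$. So there are $d\in D_L(\tau)$ with $n(ud)=n$ and $j(ud)$ arbitrarily large. Hence $W_L(\tau)=B_n$.
\end{proof}

\section{An application: definability of henselian valuations}\label{sec:def}

Definability refers to $\Lring$ throughout. The valued fields with a given residue field may have any characteristic. We first record that radii cannot be cofinal and proper in a perfect Hahn field.

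\begin{lemma}\label{lem:hahn}
Let $k\in\Kc$ be perfect of characteristic $p$. Assume that
\begin{equation}\label{eq:cof}
\text{for every $\gamma\in uk$ there is $d\in k^\times$ with $\gamma\in\Delta(d)\neq uk$.}\tag{$\star$}
\end{equation}
Then $k\not\equiv k((H))$ for every non-trivial ordered abelian group $H$.
\end{lemma}

\begin{proof}
Suppose that $k\equiv K=k((s^H))$, and let $v$ be the $s$-adic valuation. Then $K$ is perfect, lies in $\Kc$ and satisfies \eqref{eq:cof}. Choose $\gamma\in uK$ with $\gamma>uk$, and $d$ with $\gamma\in\Delta_K(d)\neq uK$. Since $1$-units of $v$ are $\ell$-th powers, we may assume that $d$ is a monomial, say with exponent $h$.

Consider the additive map $\wp(X)=d^mX^q-X$. Substituting $X=aY$ shows that for $a\in K^\times$, the element $da^\ell$ is soluble if and only if $a\in\wp(K)$. We show that $\wp$ is surjective. This gives $\Delta_K(d)=uK$, a contradiction.

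Write $a\in K$ as $a_0+b$, where $a_0$ consists of the terms whose exponent $\eta$ satisfies $\ell\eta+h<0$. Either $b=0$ or $v(db^\ell)\geqslant0$, in which case $u(db^\ell)\geqslant-\gamma$. In both cases $b\in\wp(K)$.

Define $a_{i+1}\in K$ by $d^ma_{i+1}^q=a_i$. The map $\eta\mapsto\ell\eta+h$ sends the support of $a_0$ to a well-ordered set $S$ of negative elements, and the support of $a_i$ to $q^{-i}S$. Any sequence of pairs $(i,\xi)\in\omega\times S$ has a subsequence which is non-decreasing in both coordinates. Along such a subsequence, $q^{-i}\xi$ is non-decreasing, and it increases whenever $i$ does. Hence $\bigcup_iq^{-i}S$ is well-ordered, and each element lies in only finitely many $q^{-i}S$. So $x=\sum_{i\geqslant1}a_i$ is an element of $K$, and $\wp(x)=\sum_{i\geqslant1}(a_{i-1}-a_i)=a_0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every prime $p$ there are countable perfect fields $k_1,k_2,k_3\in\Kc$ of characteristic $p$ with the following properties.
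\begin{enumerate}
\item A single parameter-free formula defines $\Oc_v$ in every henselian valued field $(K,v)$ with $Kv\equiv k_1$.
\item Every henselian valuation with residue field elementarily equivalent to $k_2$ is definable, but some henselian valuation with residue field $k_2$ is not $\emptyset$-definable.
\item Some henselian valuation with residue field $k_3$ is not definable, although $k_3\not\equiv k_3((H))$ for every non-trivial $H$.
\end{enumerate}
In particular, each $k_i$ has a non-trivial henselian valuation.
\end{theorem}

\begin{proof}
Let $L$ and $B_n$ be as in Proposition~\ref{prop:blocks}.

(1) Let $k_1$ be the residue field of the coarsening of $u$ on $L$ corresponding to $B_0$. By Lemma~\ref{lem:exh}, every positive value exhausts $k_1$. By Lemma~\ref{lem:u}, this is expressed by an $\Lring$-sentence.

Let $(K,v)$ be henselian with $k=Kv\equiv k_1$. Then $k$ and $K$ lie in $\Kc$, and every positive value exhausts $k$. By Lemma~\ref{lem:exh}, $W_K(\tau)=uk$ for all positive $\tau\in uk$. As $W_K(\tau)$ increases with $\tau$, we obtain
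\[uk=\bigcap_{\tau\in uK,\ \tau>0}W_K(\tau).\]
Therefore
\[
\Oc_v=\Oc_u\cup\{y\in K^\times\mid uy\in W_K(\tau)\text{ for all }\tau>0\}.
\]
By Lemma~\ref{lem:u}, this is a parameter-free $\Lring$-definition which does not depend on $(K,v)$.

(2) The field $L$ satisfies the following first-order statement: for every $\tau>0$, the set $W(\tau)$ is a convex subgroup which contains $\tau$ and differs from $\Delta(d)$ for all $d\in D(\tau)$. Moreover, $W$ takes infinitely many values. Choose $x_n\in L$ with $W(ux_n)=B_n$. Given finitely many formulas, two of the $x_n$ agree on all of them. By compactness, there are a countable $L^*\succcurlyeq L$ and $x,x'\in L^*$, of positive value and with the same type over $\emptyset$, such that $W(ux)\neq W(ux')$.

Let $w$ be the coarsening of $u$ on $L^*$ corresponding to $W(ux)$, and let $k_2=L^*w$. Suppose a parameter-free formula $\varphi$ defines $\Oc_w$. Then ``$\varphi$ defines the coarsening corresponding to $W(ux)$'' belongs to the type of $x$, and so holds of $x'$. This gives $W(ux)=W(ux')$, a contradiction. So $w$ is not $\emptyset$-definable.

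By Lemma~\ref{lem:exh}, $ux$ exhausts $k_2$. Let $(K,v)$ be henselian with $k=Kv\equiv k_2$. Then some $\tau\in uk$ exhausts $k$, and Lemma~\ref{lem:exh} gives $uk=W_K(\tau)$. Hence $\Oc_v$ is definable, using any element of value $\tau$ as a parameter.

(3) Let $\Gamma=\bigoplus_{i\in\Q}\Z[1/p]\,g_i$, and let $K$ be a countable field given by Theorem~\ref{thm:real} for $\lambda(g)=\Gamma_g$. Then $K\in\Kc$. For $r\in\mathbb R$, let $H_r$ be the sum of the components of index less than $r$, and let $v_r$ be the corresponding coarsening of $u$. These are uncountably many distinct henselian valuations on a countable field. So we may fix $r$ such that $v_r$ is not definable. Let $k_3=Kv_r$.

Given $\gamma\in H_r$, choose a rational $i<r$ with $\gamma\in H_i$, and $d\in K$ with $ud=g_i$. Then $\Delta_K(d)=\Gamma_{g_i}=H_i$. By Lemma~\ref{lem:abs}, $\gamma\in\Delta_{k_3}(\bar d)=H_i\neq H_r$. So $k_3$ satisfies \eqref{eq:cof}, and Lemma~\ref{lem:hahn} applies.
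\end{proof}

\begin{corollary}\label{cor:noaug}
No field elementarily equivalent to $k_1$ has a non-trivial henselian valuation whose residue field is elementarily equivalent to $k_1$.
\end{corollary}

\begin{proof}
The formula of Theorem~\ref{thm:main}(1) would define both this valuation and the trivial one.
\end{proof}

\begin{remark}
Let $(k,u)\preccurlyeq(k^*,u)$ be henselian, and let $w$ be the coarsening corresponding to the convex hull of $uk$ in $uk^*$. In equicharacteristic $0$, we have $k\preccurlyeq k^*w$, by \cite[Proposition 1]{DL89} and the Ax--Kochen/Ershov principle. Corollary~\ref{cor:noaug} shows that this convex hull theorem fails for perfect fields. For $k=k_1$, the field $k^*w$ is not even elementarily equivalent to $k$ unless $w$ is trivial.
\end{remark}

\begin{remark}\label{rem:ake}
Let $\Gamma=uk_1$ and $k'=\F_p^{\mathrm{alg}}((\Gamma))$. By \cite[Theorem 4.3]{BDJT}, there is a non-trivial $H$ such that $\Gamma$ is an elementary substructure of the lexicographic sum of $H$ and $\Gamma$, with $H$ dominant. Both $k'$ and $k'((H))$ are tame, so $k'\preccurlyeq k'((H))$ by \cite[Theorem 7.1]{Kuh16}. Thus $k'$ satisfies all of (A)--(E), while $k_1$ satisfies only (E). Yet both are perfect henselian fields with residue field $\F_p^{\mathrm{alg}}$ and value group $\Gamma$. So in characteristic $p$, no criterion phrased in terms of the residue field and value group of $k$ can answer the question of Krapp, Kuhlmann and Link.
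\end{remark}

\end{document}
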